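\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ess}{Ess}
\newcommand{\Corresp}{\mathrm{Corresp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pto}{\rightharpoonup}

\begin{document}

\title{Bisets for lattices and correspondences}
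\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Webb's theorem that the essential algebra of a Boolean lattice, formed with birepresentable bisets, is the algebra of essential relations of Bouc and Th\'evenaz. We identify the indecomposable birepresentable bisets between finite lattices with partial maps that preserve binary joins, so that the biset product becomes composition of maps. The theorem follows on restricting these maps to intervals. The argument works over every commutative ring and for every class of finite lattices closed under intervals, and it yields Webb's bijection between simple functors. The same description shows that the homology of a category fails to be a biset functor when all bisets representable on one side are allowed. We give a condition on the bisets that repairs this.
\end{abstract}

\maketitle
\tableofcontents

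\section{Introduction}

We give a short proof of the theorem that links biset functors on categories with correspondence functors. Biset functors on finite groups were developed by Bouc \cite{Bou}, and Webb \cite{Web} extended the theory to finite categories. Correspondence functors are the representations of the category of finite sets and relations, studied by Bouc and Th\'evenaz in \cite{BT1,BT2,BT3}. In both theories the simple functors are found from essential algebras, which are endomorphism algebras modulo the morphisms that pass through smaller objects.

The result that \cite{Web} designates as a main theorem is its Theorem~8.15. It says that the essential algebra of a finite set $X$ for correspondences is isomorphic to the essential algebra of the lattice $2^X$ for birepresentable bisets between Boolean lattices. A bijection between the simple functors of the two theories follows \cite[Cor.~8.16]{Web}. We prove both statements in full, taking only definitions from \cite{Web}.

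The only earlier proof we know is Webb's, which treats bisets as matrices of sets. It characterizes the matrices that come from correspondences and reconstructs them from their entries at singletons and complements of singletons. Separate arguments show that the passage from correspondences to bisets is faithful, that products of indecomposable bisets are indecomposable or empty, and that the factors of a product can be altered so as to come from correspondences \cite[8.1--8.14]{Web}. Our approach is to regard \emph{every} indecomposable birepresentable biset as a partially defined map. Correspondences are then the maps that are defined everywhere and preserve the least element. Faithfulness and the statement about products become automatic, nothing has to be reconstructed, and the factors of a product need only be restricted to an interval.

Two of Webb's ideas remain in our proof: a terminal object bounds the values of an indecomposable biset \cite[8.4, 8.6]{Web}, and a biset that does not come from a correspondence passes through a smaller lattice \cite[8.11]{Web}. We also use the classical description of join preserving maps by the preimages of principal ideals, for which see \cite{BJ}.

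In Section 2 we translate bisets into maps, and in Section 3 we deduce the theorem. These two sections contain the whole proof. In Section 4 we obtain the bijection between simple functors by a standard argument.

Section 5 concerns another prominent statement of \cite{Web}, its Theorem~6.7, according to which the homology of a category is a biset functor for bisets representable on one side. This statement does not hold in that generality: the chain with two elements is a counterexample. We prove it under an additional condition on the bisets, one that is automatic for groups.

Throughout, $R$ is a commutative ring and lattices are finite, with least element $0$ and greatest element $1$. A lattice is regarded as a category with one morphism $a\to b$ whenever $a\le b$, and $\one$ is the lattice with one element. References to \cite{Web} follow the numbering of the arXiv version.

\section{Bisets for lattices}

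We begin with the definitions from \cite{Web}. For finite categories $\calC$ and $\calD$, a \emph{$(\calC,\calD)$-biset} is a functor $\Omega$ from $\calC\times\calD^\op$ to finite sets. Its \emph{columns} are the functors $\Omega(-,y)$ and its \emph{rows} are the functors $\Omega(x,-)$. Its product with a $(\calD,\calE)$-biset $\Psi$ is
$$
(\Omega\circ\Psi)(x,z)=\Big(\bigsqcup_{y}\Omega(x,y)\times\Psi(y,z)\Big)\Big/\sim,
$$
where $\sim$ is generated by $(u\beta,v)\sim(u,\beta v)$ for morphisms $\beta$ of $\calD$. We will use the following form of Yoneda's lemma:
\begin{equation}\label{yoneda}
\text{if }\ \Psi(-,z)=\bigsqcup_i\Hom(y_i,-)\ \text{ then }\ (\Omega\circ\Psi)(-,z)\cong\bigsqcup_i\Omega(-,y_i).
\end{equation}
On each summand the isomorphism is $(u,\beta)\mapsto u\beta$, with inverse $u\mapsto(u,1_{y_i})$.

A biset is \emph{representable on the left} if each column is a disjoint union, possibly empty, of functors $\Hom(x,-)$. It is \emph{representable on the right} if each row is a disjoint union of functors $\Hom(-,y)$, and \emph{birepresentable} if both conditions hold. By \eqref{yoneda} and its dual, products preserve these conditions.

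The category $\BB^{1,1}$ has the finite categories as objects. Its morphisms $\calD\to\calC$ form the free $R$-module on the isomorphism classes of birepresentable $(\calC,\calD)$-bisets that are indecomposable under disjoint union. A disjoint union stands for the sum of its terms, the empty biset stands for zero, and composition is given by $\circ$. A \emph{biset functor} on $\BB^{1,1}$ is an $R$-linear functor from it to $R$-modules.

We now introduce the maps that will replace bisets. For a lattice $L$, let $L^\infty$ be $L$ with a new greatest element $\infty$ adjoined, to be read as `undefined'.

\begin{definition}
A \emph{partial join map} $f:L\pto M$ is a map $f:L^\infty\to M^\infty$ such that
$$
f(\infty)=\infty\quad\text{and}\quad f(a\vee a')=f(a)\vee f(a')\ \text{ for all }a,a'.
$$
It is \emph{null} if $f(0)=\infty$. It is a \emph{join morphism} if $f(0)=0$ and $f(1)\ne\infty$.
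\end{definition}

Partial join maps preserve order and are closed under composition. The null map is constant with value $\infty$, and the join morphisms are the maps $L\to M$ that preserve all joins, including the empty one.

\begin{example}\label{chain}
Let $L=\{0<1\}$. For $j,k\in L$, let $i_k:\one\pto L$ have value $k$, and let $p_j:L\pto\one$ be defined exactly on $[0,j]$. Then $p_ji_k$ is the identity if $k\le j$ and is null otherwise. The non-null partial join maps $L\pto L$ are the identity and the four maps $i_kp_j$. Only the identity and $i_0p_1$ are join morphisms.
\end{example}

Any order preserving map $f:L^\infty\to M^\infty$ with $f(\infty)=\infty$ gives an $(M,L)$-biset
$$
\Omega_f(b,a):=\Hom_{M^\infty}(f(a),b)\qquad(b\in M,\ a\in L).
$$
This set is a point if $f(a)\le b$ and is empty otherwise. In particular, the null map gives the empty biset.

\begin{proposition}\label{dictionary}
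Let $L$, $M$ and $N$ be lattices.
\begin{enumerate}
\item The assignment $f\mapsto\Omega_f$ is a bijection from the non-null partial join maps $L\pto M$ to the isomorphism classes of indecomposable birepresentable $(M,L)$-bisets.
\item If $f:L\pto M$ and $g:M\pto N$ then $\Omega_g\circ\Omega_f\cong\Omega_{gf}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every element of an $(M,L)$-biset $\Omega$ has an image in $\Omega(1,0)$, because $(1,0)$ is terminal in $M\times L^\op$. The preimages of the points of $\Omega(1,0)$ decompose $\Omega$, so $\Omega$ is indecomposable exactly when $\Omega(1,0)$ is a point.

Suppose that $\Omega$ is indecomposable and birepresentable. The row $\Omega(1,-)$ has $|\Omega(1,0)|=1$ summand, so $|\Omega(1,a)|\le1$ for all $a$. The column $\Omega(-,a)$ has $|\Omega(1,a)|$ summands, so it is either $\Hom(f(a),-)$ for some $f(a)\in M$, or empty, in which case we put $f(a)=\infty$. Functoriality of $\Omega$ makes $f$ order preserving. Thus $\Omega\cong\Omega_f$ and $f(0)\neq\infty$.

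Conversely, for any order preserving $f$ with $f(0)\ne\infty$, the biset $\Omega_f$ is indecomposable, is representable on the left, and determines $f$. Its row at $b$ has one point at each element of the lower set $\{a\in L\mid f(a)\le b\}$. This row is a disjoint union of representable functors exactly when the set is empty or has a greatest element, that is, when it is closed under $\vee$. So $\Omega_f$ is representable on the right if and only if
$$
f(a)\vee f(a')\le b\ \Longrightarrow\ f(a\vee a')\le b\qquad\text{for all }a,a'\in L,\ b\in M.
$$
Since $f$ preserves order, this says that $f(a\vee a')=f(a)\vee f(a')$.

(2) By \eqref{yoneda}, the column of $\Omega_g\circ\Omega_f$ at $a$ is $\Omega_g(-,f(a))$ if $f(a)\ne\infty$, and is empty otherwise. In both cases it is the column of $\Omega_{gf}$ at $a$. All the sets involved have at most one element, so these identifications are natural.
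\end{proof}

\section{Essential algebras and correspondences}

It remains to compare factorizations of partial join maps with factorizations of join morphisms. An interval in a lattice is itself a lattice, with the same binary joins, and this is all that we need.

\begin{lemma}\label{intervals}
Let $f:L\pto L$ be a non-null partial join map.
\begin{enumerate}
\item If $f$ is not a join morphism, then it factors as $L\pto I\pto L$ for some interval $I\ne L$ of $L$.
\item If $f$ is a join morphism and factors as $L\pto N\pto L$, then it is a composite of join morphisms $L\to I\to L$ for some interval $I$ of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f(0)\ne0$ then $f$ factors through the inclusion of $I=[f(0),1]$. Otherwise $f(1)=\infty$. Let $p$ be the join of all $a$ with $f(a)\ne\infty$. Then $f(p)\ne\infty$, so $I=[0,p]$ is a proper interval. The map $e:L\pto I$ that fixes $I$ and sends everything else to $\infty$ is a partial join map, and $f=f|_I\circ e$.

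(2) Write $f=gh$ with $h:L\pto N$ and $g:N\pto L$. We have $g(h(0))=0$ and $g(h(1))\ne\infty$, so in particular $h(1)\ne\infty$. Put $I=[h(0),h(1)]$. Then $h:L\to I$ and $g|_I:I\to L$ are defined everywhere and preserve least elements, so they are join morphisms.
\end{proof}

Let $\calL$ be the category of lattices and join morphisms, as in \cite{BT3}, and let $R\calL$ be its linearization. By Proposition~\ref{dictionary}, the assignment $f\mapsto\Omega_f$ defines a functor $R\calL\to\BB^{1,1}$.

\begin{definition}
Fix a class $\calK$ of lattices, and let $L\in\calK$. In either of the categories $R\calL$ and $\BB^{1,1}$, the \emph{essential algebra} $\Ess(L)$ is the quotient of $\End(L)$ by the span of the composites $L\to N\to L$ with $N\in\calK$ and $|N|<|L|$.
\end{definition}

\begin{theorem}\label{main}
Suppose that every interval of a lattice in $\calK$ is isomorphic to a lattice in $\calK$. Then for each $L\in\calK$ the functor $f\mapsto\Omega_f$ induces an isomorphism of $R$-algebras
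$$
\Ess_{R\calL}(L)\to\Ess_{\BB^{1,1}}(L).
$$
\end{theorem}

\begin{proof}
Let $P$ be the set of non-null partial join maps $L\pto L$, and let $P'$ consist of those that factor through a smaller member of $\calK$. Define $J$ and $J'$ in the same way using only join morphisms. By Proposition~\ref{dictionary}, $P$ is a basis of $\End_{\BB^{1,1}}(L)$, and a composite of basis elements between lattices is a basis element or zero. Hence the ideal to be factored out is spanned by $P'$, and $P-P'$ is a basis of $\Ess_{\BB^{1,1}}(L)$. Likewise $J-J'$ is a basis of $\Ess_{R\calL}(L)$.

The two parts of Lemma~\ref{intervals} say that $P-J\subseteq P'$ and $J\cap P'=J'$. Therefore $P-P'=J-J'$, and the induced homomorphism carries one basis bijectively to the other.
\end{proof}

Webb's theorem is the Boolean case. The category $\Corresp$ has the finite sets as objects, and its morphisms $X\to Y$ are the subsets $U\subseteq Y\times X$, composed as relations. The algebra $\Ess_{R\Corresp}(X)$ is the quotient of $\End_{R\Corresp}(X)$ by the span of the relations that factor through smaller sets. A correspondence $U$ gives a map
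$$
{}^+U:2^X\to2^Y,\qquad {}^+U(A)=\{y\mid (y,x)\in U\text{ for some }x\in A\},
$$
and $\Omega_{{}^+U}$ is the biset attached to $U$ in \cite{Web}. We write $\Ess^<_{\BB^{1,1}}(2^X)$ for the essential algebra when $\calK$ is the class of Boolean lattices $2^Z$.

\begin{corollary}[Webb {\cite[Theorem 8.15]{Web}}]\label{boolean}
The functor $\Corresp\to\BB^{1,1}$ given by $X\mapsto2^X$ and $U\mapsto\Omega_{{}^+U}$ induces, for every finite set $X$, an isomorphism of $R$-algebras
$$
\Ess_{R\Corresp}(X)\to\Ess^<_{\BB^{1,1}}(2^X).
$$
\end{corollary}

\begin{proof}
A join morphism $2^X\to2^Y$ is determined by its values on singletons, and these are arbitrary. Since ${}^+(UV)={}^+U\,{}^+V$, it follows that $U\mapsto{}^+U$ identifies $\Corresp$ with the full subcategory of $\calL$ on the Boolean lattices. An interval $[A,B]$ of $2^X$ is isomorphic to $2^{B-A}$, so Theorem~\ref{main} applies.
\end{proof}

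Theorem~\ref{main} applies equally to chains, to distributive lattices, and to the class of all lattices.

\section{Simple functors}

The passage from essential algebras to simple functors is well known; see \cite{Bou}, \cite[Sec.~2]{BT2} and \cite[Sec.~7]{Web}. We include the argument for completeness. Functors in this section are $R$-linear and take values in $R$-modules, and simple functors and modules are counted up to isomorphism.

\begin{lemma}\label{simple}
Let $x$ be an object of an essentially small $R$-linear category.
\begin{enumerate}
\item If $F$ is a functor and $F(x)$ is a simple $\End(x)$-module, then $F$ has a simple subquotient with value $F(x)$ at $x$.
\item Evaluation at $x$ is a bijection from the simple functors $S$ with $S(x)\ne0$ to the simple $\End(x)$-modules.
\item For such a functor $S$ and any object $y$, we have $S(y)=0$ if and only if every composite $x\to y\to x$ annihilates $S(x)$.
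\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F'$ be the subfunctor generated by $F(x)$. Every proper subfunctor of $F'$ vanishes at $x$, and hence so does their sum. Thus $F'$ has a unique simple quotient, and its value at $x$ is $F(x)$.

(2) A non-zero submodule $W\subseteq S(x)$ generates a subfunctor with value $W$ at $x$. This subfunctor is $S$, so $S(x)$ is simple. Given a simple module $V$, the functor $F_V=\Hom(x,-)\otimes_{\End(x)}V$ is generated by $F_V(x)=V$. By the proof of (1) it has a unique simple quotient, with value $V$ at $x$. Every simple $S$ with $S(x)\cong V$ is a quotient of $F_V$, and so is this one.

(3) If $S(y)\ne0$ then each of $S(x)$ and $S(y)$ generates $S$, so that $S(x)=\Hom(y,x)\Hom(x,y)S(x)$. If $S(y)=0$ then the composites act as zero.
\end{proof}

Whatever ordering of the objects is used to form the essential algebra, parts (2) and (3) identify its simple modules at $x$ with the simple functors that are non-zero at $x$ and zero on the smaller objects. This is the parametrization of \cite[Theorem 7.11]{Web}.

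\begin{corollary}[Webb {\cite[Corollary 8.16]{Web}}]
Let $S$ be a simple functor on $\BB^{1,1}$, or on its full subcategory of Boolean lattices, that is non-zero on some Boolean lattice. Let $X$ have least size with $S(2^X)\ne0$. The restriction $\hat S$ of $S$ to $\Corresp$ has a unique simple composition factor $T$ with $T(X)\ne0$, and $T$ vanishes on smaller sets. The assignment $S\mapsto T$ is a bijection from these simple functors to the simple correspondence functors.
\end{corollary}

\begin{proof}
Fix $X$. By Lemma~\ref{simple}, evaluation identifies the functors $S$ for which $X$ is minimal with the simple $\Ess^<_{\BB^{1,1}}(2^X)$-modules. It also identifies the simple correspondence functors for which $X$ is minimal with the simple $\Ess_{R\Corresp}(X)$-modules. Corollary~\ref{boolean} therefore gives a bijection $S\mapsto T$, characterized by $T(X)\cong\hat S(X)$. By parts (1) and (2) of the lemma, $T$ is a subquotient of $\hat S$. As $\hat S(X)$ is simple and evaluation is exact, $T$ is the only composition factor that is non-zero at $X$, and it occurs once.
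\end{proof}

\section{Homology and representable bisets}

Let $\BB^{1,\all}$ and $\BB^{\all,1}$ be defined like $\BB^{1,1}$, using the bisets representable on the left and on the right, respectively. Both contain $\BB^{1,1}$. Theorem~6.7 of \cite{Web} asserts that the homology $H_*(\calC;R)$ of the nerve of $\calC$ is a biset functor on $\BB^{1,\all}$, and that over a field its cohomology is a biset functor on $\BB^{\all,1}$. Example~\ref{chain} rules out both assertions.

\begin{proposition}\label{counterexample}
Let $L=\{0<1\}$. For every biset functor $F$ on $\BB^{1,1}$, the module $F(\one)^2$ is a direct summand of $F(L)$. Consequently, if $R\ne0$, neither $H_*(-;R)$ nor $H^*(-;R)$ admits the structure of a biset functor on $\BB^{1,1}$, $\BB^{1,\all}$ or $\BB^{\all,1}$.
\end{proposition}

\begin{proof}
The maps $i_k$ and $p_j$ of Example~\ref{chain} correspond to the birepresentable bisets $\Hom_L(k,-)$ and $\Hom_L(-,j)$, whose product is the set $\Hom_L(k,j)$. They induce maps $F(\one)^2\to F(L)\to F(\one)^2$ whose composite has the invertible matrix $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$. The nerves of $\one$ and $L$ are contractible, so each has homology and cohomology $R$, concentrated in degree zero. But $R^2$ is not a summand of $R$.
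\end{proof}

The same triangular matrix occurs, for another purpose, in the proof of \cite[Theorem 7.16]{Web}. The step that fails in the proof of Theorem~6.7 is \cite[Cor.~6.6]{Web}, which would make ordinary homology a subfunctor of Hochschild homology.

We finish with a restricted form of the statement. Let $\Omega$ be a $(\calC,\calD)$-biset representable on the left. In each column $\Omega(-,y)$ choose a \emph{basis} $G_y$, so that every element of the column is uniquely $\alpha\omega$ with $\omega\in G_y$ and $\alpha$ a morphism of $\calC$. For $\beta:y\to y'$ in $\calD$, the equation $\omega'\beta=\alpha\omega$ defines a map $G_{y'}\to G_y$, $\omega'\mapsto\omega$. It is the map that $\beta$ induces on the summands of the columns.

\begin{definition}
We call $\Omega$ a \emph{covering biset} if all the maps $G_{y'}\to G_y$ are bijective.
\end{definition}

This condition is automatic when $\calD$ is a group. It holds for the biset $\Hom_\calC(F(-),-)$ of any functor $F:\calD\to\calC$, and it passes to disjoint unions and summands. The construction below is the classical transfer for a finite covering. For groupoids, the passage from bisets to coverings is treated by Miller \cite{Mil}.

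\begin{proposition}
The covering bisets span a subcategory of $\BB^{1,\all}$ on which $H_*(-;R)$ is a covariant and $H^*(-;R)$ a contravariant $R$-linear functor.
\end{proposition}

\begin{proof}
Let $\calE$ be the category whose objects are the basis elements of $\Omega$, with a morphism $\omega\to\omega'$ for each pair $(\alpha,\beta)$ such that $\omega'\beta=\alpha\omega$. It has projections $p:\calE\to\calD$ and $q:\calE\to\calC$. By the covering condition, a simplex $\sigma=(y_0\to\cdots\to y_n)$ of the nerve of $\calD$ has exactly one lift through any given element of any $G_{y_i}$. So the lifts of $\sigma$ correspond bijectively to those of each face, and
$$
\Omega_\#(\sigma):=\sum_{p(\tilde\sigma)=\sigma}q(\tilde\sigma)
$$
is a chain map. Another choice of bases gives an isomorphic covering $p$ and changes $q$ by a natural isomorphism, so it changes $\Omega_\#$ by a chain homotopy. The construction is additive in $\Omega$ and takes identity bisets to identity maps.

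Let $\Psi$ be a covering $(\calD,\calB)$-biset. By \eqref{yoneda}, the column of $\Omega\circ\Psi$ at $z$ has as a basis the classes $[\omega,\psi]$, where $\psi\in\Psi(y,z)$ is a basis element and $\omega\in G_y$. If $\psi'\gamma=\beta\psi$ and $\omega'\beta=\alpha\omega$ then $[\omega',\psi']\gamma=\alpha[\omega,\psi]$. Hence $\Omega\circ\Psi$ is a covering biset, and its lifts are obtained by lifting first for $\Psi$ and then for $\Omega$. Thus $(\Omega\circ\Psi)_\#=\Omega_\#\Psi_\#$. The result follows on applying $-\otimes R$ and $\Hom(-,R)$ to the chain complexes.
\end{proof}

Passing to opposite categories turns the cohomology statement into a covariant one for the corresponding subcategory of $\BB^{\all,1}$, with no restriction on $R$.

\end{document}
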